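# Finite-momentum peaks in the boson distribution of mass-imbalanced two-dimensional Bose-Fermi mixtures at weak coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the zero-temperature boson momentum distribution of a mechanically stable two-dimensional Bose-Fermi mixture to leading order in the coupling. The result holds for any mass ratio and concentration, uniformly from the healing momentum to the Fermi scale. A recent $T$-matrix study predicted a peak at small finite momentum, observable for $m_B/m_F\gtrsim2$. We show that this peak is absent at weak coupling: the leading-order distribution decreases strictly for $k\le\sqrt2\,k_F$ at every mass ratio, and the constant $\sqrt2$ is optimal. We derive the $T$-matrix peak analytically and trace it to a mismatch between two Fermi surfaces in that approximation. Mass imbalance does produce a peak, but it is a Kohn anomaly near $2k_F$. We obtain its line shape in closed form and prove that it appears above a sharp critical mass ratio, which is independent of the concentration and evaluates to about 29.

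## I. Introduction

Two-dimensional Bose-Fermi (BF) mixtures are of current interest in ultracold gases and in atomically thin semiconductors. In both settings the two masses usually differ. The boson momentum distribution $n_B(k)$ is a natural probe of BF correlations, since in atomic gases it is accessible by time of flight.

Pisani *et al.* [1] extended the $T$-matrix theory of Ref. [2] to two dimensions and found a finite-momentum peak in $n_B(k)$ at weak coupling. Chiarappa, Bovini, and Pieri [3] then studied unequal masses. Their numerical results indicate that the peak survives a stabilizing boson-boson (BB) repulsion when $m_B/m_F\gtrsim2$, and they proposed it as an experimental signature. They also showed that the theory gives the correct second-order chemical potentials [4]. That test does not constrain $n_B(k)$ at small momenta.

The closest perturbative work is that of Viverit and Giorgini [5]. They computed $n_B(k)$ in three dimensions to first order in the fermion-mediated BB interaction. This is insufficient when the mediated interaction is comparable to the direct repulsion, as it is for the parameters of Ref. [3]. The resummation needed is the random-phase approximation (RPA), which Yip applied to collective modes [6]. We take the RPA self-energies from this literature, estimate their accuracy for $n_B(k)$, and determine when the resulting distribution has a peak.

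We find three results.

1. The leading-order distribution has no peak below $\sqrt2\,k_F$, for any mass ratio, concentration, or stabilizing repulsion.
2. The $T$-matrix peak lies at the difference of two Fermi momenta that coincide in the physical system. Its height is parametrically larger than the error of our calculation, so at weak coupling it is an artifact.
3. A true peak lies between $\sqrt2\,k_F$ and $2k_F$ when the mass ratio exceeds a critical value $\gamma_c$, and there is none below $\gamma_c$. We prove $2+\sqrt3\le\gamma_c<30$. Evaluation of the closed form gives $\gamma_c\simeq29.2$.

The weak-coupling expansions rest on diagrammatic power counting, as in Refs. [3–5]; we do not prove convergence of the series. The monotonicity and threshold statements about the leading-order distribution are proved exactly.

Section II sets up the expansion. Section III treats small momenta and Sec. IV the region near $2k_F$. Section V concludes, and three appendices contain the derivations.

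## II. Methods

### A. Hamiltonian and weak-coupling limit

We use the Hamiltonian of Ref. [3]: spinless bosons and spin-polarized fermions with a contact BF attraction and a weak BB repulsion. With $\hbar=1$, the parameters are

$$x=\frac{n_B}{n_F},\quad \gamma=\frac1\lambda=\frac{m_B}{m_F},\quad g=-\ln(k_Fa_{BF}),\quad \eta_B=\frac1{\ln[1/(n_Ba_{BB}^2)]}.$$

We write $\varepsilon_k=k^2/2m_B$, $v_F=k_F/m_F$, $N_0=m_F/2\pi$, and $m_r$ for the reduced mass. The leading couplings are $\Gamma_1=\pi/(m_rg)$ and $g_B=4\pi\eta_B/m_B$. They define a direct and a fermion-mediated interaction energy,

$$a=n_Bg_B=\frac{2x\eta_B}{\gamma}E_F,\qquad b=n_B\Gamma_1^2N_0=\frac{x(1+\lambda)^2}{4g^2}E_F. \tag{1}$$

At leading order, mechanical stability requires $a>b$ [4,7,8], that is,

$$\eta_B>\eta_c=\frac{(1+\gamma)^2}{8\gamma g^2}. \tag{2}$$

We take $\kappa\equiv1/|g|\to0$ at fixed $x$, $\gamma$, and $b/a=\eta_c/\eta_B<1$. Both $a$ and $b$ are then of order $\kappa^2E_F$, and the healing momentum is of order $\kappa k_F$. Error estimates are understood up to powers of $\ln|g|$.

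### B. Boson self-energies

We include the Hartree shift $n_B\Gamma_1$ in every fermion line, so that all lines have Fermi momentum $k_F$. Through order $\kappa^2$ the boson self-energies contain:

- a constant Hartree term;
- the Bogoliubov terms;
- the fermion bubble with two condensate legs, which enters both the normal and the anomalous self-energy;
- the same bubble closed by a non-condensed boson line, which is the second-order polaron self-energy.

Imposing the Hugenholtz-Pines condition [9] gives, at imaginary frequency $i\omega$,

$$\Sigma_{11}-\mu_B=W+\Sigma_{\rm pol}+R_{11},\qquad \Sigma_{12}=W+R_{12},\qquad W=a-bL(k,\omega). \tag{3}$$

Here $\Sigma_{\rm pol}$ is the polaron term with its value at $k=\omega=0$ subtracted, and $R_{ij}$ collects all higher orders. The normalized Lindhard function is [10]

$$L=\frac1{N_0}\int_{\rm ph}\frac{2\Omega}{\Omega^2+\omega^2}=1-f,\qquad f(s,t)={\rm Re}\sqrt{(1+is)^2-t}, \tag{4}$$

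with $s=2m_F|\omega|/k^2$ and $t=4k_F^2/k^2$. The symbol $\int_{\rm ph}$ means $\int d^2p/(2\pi)^2$ over $p<k_F<|\mathbf p+\mathbf k|$, and $\Omega=(2\mathbf p\cdot\mathbf k+k^2)/2m_F$.

### C. Green's function and momentum distribution

Keeping only $W$ in Eq. (3), Dyson's equation gives

$$G_{11}=-\frac{i\omega+\varepsilon_k+W}{\omega^2+\varepsilon_k(\varepsilon_k+2W)}. \tag{5}$$

We denote the corresponding occupation $-\int(d\omega/2\pi)\,G_{11}e^{i\omega0^+}$ by $\mathcal N(k)$. Setting $\omega=\varepsilon_k\nu$ and subtracting the free-boson integrand yields

$$\mathcal N(k)=\frac1\pi\int_0^\infty\frac{(\nu^2-1)\,w\;d\nu}{(\nu^2+1)(\nu^2+1+2w)},\qquad w(\nu)=t\,[\alpha+\beta f(\lambda\nu,t)], \tag{6}$$

where $\alpha=\gamma(a-b)/4E_F$ and $\beta=\gamma b/4E_F$.

Appendix A shows that, for any fixed $c_1,c_2>0$,

$$n_B(k)=\mathcal N(k)+O\!\left(\kappa^3E_F/\varepsilon_k\right),\qquad c_1\kappa k_F\le k\le c_2k_F. \tag{7}$$

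The relative error is $O(\kappa)$ at both ends of this range and at most $O(\kappa^{1/3})$ in between. Below the range lies the usual phonon regime, where $n_B\propto1/k$.

Let $v_k^2(c)=\frac12\big[(\varepsilon_k+c)/\sqrt{\varepsilon_k(\varepsilon_k+2c)}-1\big]$ be the Bogoliubov occupation for interaction energy $c$. Then

$$\mathcal N\simeq
\begin{cases}
v_k^2(a-b), & k\sim\kappa k_F,\\[4pt]
\dfrac{(a-b)^2}{4\varepsilon_k^2}+\dfrac{b}{\pi v_Fk}\left[\ln\dfrac{4\gamma k_F}{k}-1\right], & \kappa k_F\ll k\ll k_F.
\end{cases} \tag{8}$$

## III. Results at small momenta

### A. Absence of a peak

The following statement is proved in Appendix B. It does not require $\alpha$ or $\beta$ to be small.

> For all $\alpha\ge0$, $\beta>0$, and $\gamma>0$, the function $\mathcal N(k)$ is strictly decreasing on $0<k\le\sqrt2\,k_F$. If $\gamma\le2+\sqrt3$, it is strictly decreasing for all $k>0$.

Section IV C shows that $\sqrt2$ cannot be replaced by a larger constant.

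By Eq. (7), any rise of the full $n_B(k)$ on $c_1\kappa k_F\le k\le\sqrt2\,k_F$ has a relative size that vanishes with $\kappa$. Between two momenta of order $\kappa k_F$, such a rise is at most $O(\kappa)$.

The stable example of Ref. [3] has $\gamma=2$, $g=-4$, and $\eta_B=0.05$. There $b/a\simeq0.70$, and Eq. (6) decreases at every momentum. The $T$-matrix theory keeps $\Sigma_{12}=a$, so for these parameters it omits a term equal to 70% of the one retained.

### B. Origin of the $T$-matrix peak

We now expand the theory of Ref. [3] in the same limit. Its $T$-matrix can be written as

$$T=\Gamma+n_0\Gamma^2\widetilde G,\qquad \widetilde G^{-1}=(G_F^0)^{-1}-n_0\Gamma,$$

and the boson self-energy is the convolution of $T$ with the bare propagator $G_F^0$. The bubble with two condensate legs therefore has one Hartree-shifted line and one unshifted line. Their Fermi momenta differ by

$$k_0=P_{T_+}-\sqrt{2m_F\mu_F}\simeq\frac{x(1+\gamma)}{4\gamma|g|}\,k_F, \tag{9}$$

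where $P_{T_+}$ is the Fermi step of $T$ in the notation of Ref. [3]. We set $\Delta=v_Fk_0\simeq-n_0\Gamma_1$.

For $k\sim k_0$ we may replace $\Gamma$ by $\Gamma_1$ and linearize the dispersions, with relative errors $O(\kappa)$. Let $\zeta=i\omega$ and $\Omega_\phi=\Delta-v_Fk\cos\phi$. The frequency and radial integrations reduce the bubble to $-b\langle\Omega_\phi/(\Omega_\phi+\zeta)\rangle_\phi$. Its value $-b$ at $\zeta=0$ is absorbed in $\mu_B$, which leaves

$$\delta\Sigma(\zeta)=\frac{b\,\zeta}{\sqrt{(\Delta+\zeta)^2-v_F^2k^2}}. \tag{10}$$

The first term of $T$ gives a polaron self-energy, which is negligible as in Appendix A.

Consider $\delta=v_F(k_0-k)>0$ of order $\kappa^2E_F$. Then $\delta\Sigma/\zeta=O(\kappa^{1/2})$, and we can expand to first order about Bogoliubov theory with interaction energy $a$. Write $E=\sqrt{\varepsilon_k(\varepsilon_k+2a)}$, $v^2=v_k^2(a)$, and $u^2=1+v^2$. The Bogoliubov propagators are

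$$\mathcal G_{11}=\frac{u^2}{\zeta-E}-\frac{v^2}{\zeta+E},\qquad \mathcal G_{12}=\frac{-a}{\zeta^2-E^2}.$$

The change in occupation is $-\int(d\omega/2\pi)(\mathcal G_{11}^2+\mathcal G_{12}^2)\,\delta\Sigma$. Since $\delta\Sigma$ is analytic for ${\rm Re}\,\zeta\ge0$, this equals the residue at $\zeta=E$, namely

$$u^2\left[(u^2+v^2)\,\delta\Sigma'(E)-2v^2\,\delta\Sigma(E)/E\right].$$

Using $\delta\Sigma\simeq b\zeta/\sqrt{2\Delta(\delta+\zeta)}$ and $(u^2+v^2)E=\varepsilon_k+a$, we obtain

$$n_B^{T}(k)=v^2+\frac{u^2b}{\sqrt{2\Delta(\delta+E)}}\left[1-\frac{\varepsilon_k+a}{2(\delta+E)}\right]+O(\kappa). \tag{11}$$

The second term is largest at $\delta=\frac32(\varepsilon_k+a)-E>0$, where it equals

$$\delta n_{\max}=\frac{2u^2b}{3\sqrt{3\Delta(\varepsilon_k+a)}}\propto\kappa^{1/2}. \tag{12}$$

The background $v^2$ changes only by $O(\kappa)$ across this window. The $T$-matrix distribution therefore has a peak just below $k_0$, even in a stable mixture. For $\eta_B=0$,

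$$\delta n_{\max}=\left(\frac23\right)^{3/2}\sqrt{\frac{1+\gamma}{x|g|}}. \tag{13}$$

Equations (9) and (13) reproduce the trends reported in Ref. [3]. The peak grows and moves to lower momentum as $\gamma$ increases or $x$ decreases. It grows and moves to higher momentum as the attraction increases.

A rise of order $\kappa^{1/2}$ contradicts the $O(\kappa)$ bound of Sec. III A, so the peak is not a property of the weakly coupled mixture. Its cause is visible in Eq. (10). Two Fermi circles produce singularities at both the sum and the difference of their radii. The physical mixture has a single Fermi circle, fixed by the Luttinger theorem [11], and the difference is zero. (For the Luttinger theorem in BF ladder theories, see Ref. [12].) Reference [3] shows that the mismatch cancels in $\mu_B$ at second order. It does not cancel in $n_B(k)$ when $v_Fk\sim\Delta$.

Setting $\eta_B=0$ does not restore the peak as a ground-state feature. Equation (5) then has growing modes for $\varepsilon_k<2b$. Since $\varepsilon_{k_0}/2b=x/8\gamma$, the peak lies inside the unstable band whenever $x<8\gamma$.

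## IV. Results at momenta of order $k_F$

### A. Closed form of the distribution

At fixed $z=k/2k_F$ we have $w=O(\kappa^2)$, so Eq. (6) can be linearized. The BB repulsion drops out, and Appendix C gives

$$n_B(k)=\frac{x(1+\gamma)^2}{32\pi\gamma^2g^2}\,S(z)+O(\kappa^3),\qquad S(z)=\frac{J(z)}{z^2}, \tag{14}$$

$$J=\begin{cases}
r\displaystyle\sum_\pm(\gamma\pm1)\,\psi(C_\pm)-2\arcsin z, & z<1,\\[10pt]
\pi\left[\dfrac{(1+\lambda)z}{\sqrt{(1+\lambda)^2z^2-1}}-1\right], & z\ge1.
\end{cases} \tag{15}$$

Here $r=\sqrt{1-z^2}$, $C_\pm=\gamma r^2/z\mp z$, and

$$\psi(C)=\frac{{\rm arccosh}\,C}{\sqrt{C^2-1}},\qquad \psi'(C)=\frac{1-C\psi}{C^2-1}. \tag{16}$$

For $|C|<1$, $\psi$ continues to $\arccos C/\sqrt{1-C^2}$. The two branches of $J$ join continuously at $z=1$.

There are two independent checks. At large $k$, Eq. (14) gives $xk_F^4/(4g^2k^4)$, the leading contact tail. Its momentum integral gives the depleted fraction $(1+\lambda)^2\ln(1+\gamma)/4g^2$, in agreement with Eq. (24) of Ref. [3].

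### B. Critical mass ratio

The shape function $S$ depends only on $\gamma$. Appendix C proves the following.

> There is a number $\gamma_c$, with $2+\sqrt3\le\gamma_c<30$, such that $S$ is strictly decreasing for $\gamma<\gamma_c$ and has a local maximum in $\sqrt2\,k_F<k\le2k_F$ for every $\gamma>\gamma_c$.

For $z<1$, differentiation of Eq. (15) gives $S'=-H/(rz^3)$, with

$$H=2z-4r\arcsin z+\sum_\pm(\gamma\pm1)\Big\{(2-z^2)\psi(C_\pm)+\big[(1+z^2)C_\pm\pm2z\big]\psi'(C_\pm)\Big\}. \tag{17}$$

A peak exists when $H$ becomes negative. At $\gamma=30$ and $z=0.94$ one has

- $C_+=2.774894$, $\psi(C_+)=0.648879$, $\psi'(C_+)=-0.119487$;
- $C_-=4.654894$, $\psi(C_-)=0.488170$, $\psi'(C_-)=-0.061563$.

These give $H=-0.148$, which establishes $\gamma_c<30$.

**Table I.** Equation (17) evaluated by hand at $\gamma=29$.

| $z$ | 0.80 | 0.90 | 0.93 | 0.94 | 0.95 | 0.98 |
|---|---|---|---|---|---|---|
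| $H$ | 2.36 | 0.50 | 0.058 | 0.042 | 0.169 | 2.75 |

At $\gamma=29$, the minimum of $H$ is about $0.03$, near $z=0.936$. Interpolating between $\gamma=29$ and $30$ gives $\gamma_c\simeq29.2$, with the peak emerging at $k\simeq1.87k_F$. This value comes from pointwise evaluation and is not a certified enclosure.

All the mixtures tabulated in Ref. [3] lie below this value. The heaviest, $^{174}$Yb-$^6$Li with $\gamma\simeq29$, is marginal and has an almost flat shoulder. At $\gamma=100$ the effect is pronounced, with $S(0.8)=15.9$ and $S(0.98)=19.6$.

### C. Heavy bosons and stronger BB repulsion

For $\gamma\to\infty$ at fixed $z<1$, Eq. (15) gives

$$S\simeq\frac{2\ln\gamma}{z\sqrt{1-z^2}}.$$

This increases for $z>1/\sqrt2$, so the constant $\sqrt2$ in Sec. III A is optimal. The logarithm is the orthogonality catastrophe cut off by recoil [13]. The factor $1/\sqrt{1-z^2}$ is the two-dimensional Kohn singularity [10,14], which recoil also rounds. With $z^2=1-y/\gamma$,

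$$S\simeq\sqrt{\gamma y}\,\big[\psi(y-1)+\psi(y+1)\big]. \tag{18}$$

This function peaks at $y\simeq0.92$ with $S\simeq2.33\sqrt\gamma$. The contrast with the minimum, $S\simeq4\ln\gamma$, grows without bound. These limits are taken after $\kappa\to0$. In particular, Eq. (2) and $\eta_B\ll1$ require $g^2\gg\gamma/8$.

If $\eta_B$ is of order $\kappa$ rather than $\kappa^2$, boson pairs also contribute to $n_B$ at order $\kappa^2$. Those states are orthogonal to the boson-particle-hole states, so they add $a^2/4\varepsilon_k^2=x^2\eta_B^2/16z^4$ to Eq. (14). The distribution then rises somewhere precisely when

$$\max_z\,z^5S'(z)>8\pi x\left(\frac{\gamma g\eta_B}{1+\gamma}\right)^2. \tag{19}$$

A stronger repulsion therefore cannot produce a peak below $\gamma_c$.

## V. Conclusions

We have determined when the boson distribution of a stable, weakly coupled two-dimensional BF mixture has a finite-momentum peak. The small-momentum peak of Refs. [1,3] comes from unequal Hartree shifts on the two lines of a fermion bubble. It is absent from the consistent expansion. Mass imbalance controls a different peak, near $2k_F$, which requires $m_B/m_F\gtrsim29$ rather than $m_B/m_F\gtrsim2$.

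These conclusions are asymptotic in $1/|g|$. We have not bounded the corrections at a given coupling such as $g=-4$, although Eq. (6) remains monotonic at small momenta there. Our results do not concern the molecular regime, where Pauli blocking of the molecules can suppress low boson momenta [15]. A $T$-matrix theory intended to describe $n_B(k)$ should use the same Fermi surface on both lines of the bubble and include the bubble in $\Sigma_{12}$.

## Appendix A: Weak-coupling remainder

### 1. Higher-order self-energies

Set $k_F=m_F=1$. Diagrams are built from $\Gamma_1=O(\kappa)$, $g_B=O(\kappa^2)$, and $n_0=n_B[1+O(\kappa^2)]$. Ultraviolet divergences are subtracted as in Appendix A of Ref. [3].

When all loop momenta are of order one, a diagram with $j$ BF vertices and $l$ BB vertices is $O(\kappa^{j+2l})$. Section II B lists all diagrams with $j+2l\le2$.

Enhancements can come from soft boson lines, with $q\sim\kappa$ and $\omega\sim\kappa^2$. Their integration measure is $\kappa^4$ and their propagator is $\kappa^{-2}$. Soft field and density fluctuations therefore have amplitude $\kappa$.

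- An additional soft leg on a BB vertex costs a factor $\kappa$.
- An additional soft density leg on a fermion loop gives $\Gamma_1\delta n\sim\kappa^2$ and one more fermion denominator. That denominator is generically $v_Fq\sim\kappa$, so the cost is again $\kappa$.
- The denominator is as small as $\kappa^2$ only if $\mathbf q$ is perpendicular to the fermion velocity within an angle $\kappa$. This costs a factor $\kappa$ for each independent soft momentum.

Every soft loop thus costs at least one power of $\kappa$. The only unsuppressed insertion is the uniform one, $n_0\Gamma_1/v_Fq=O(1)$, which is already resummed in the Hartree shift. Hence $R_{ij}=O(\kappa^3)$.

### 2. Effect on the distribution

For $k\ge c_1\kappa$, the ratio $W/\varepsilon_k$ is nonnegative and bounded. All boson propagators are then $O\big(1/(|\omega|+\varepsilon_k)\big)$, and $R_{ij}$ changes $n_B$ by

$$O\!\left(\int\frac{\kappa^3\,d\omega}{(|\omega|+\varepsilon_k)^2}\right)=O(\kappa^3/\varepsilon_k).$$

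The polaron term is

$$\Sigma_{\rm pol}=\Gamma_1^2\int\frac{d^2q}{(2\pi)^2}\int_{\rm ph}\left[\frac1{i\omega-\varepsilon_{\mathbf k-\mathbf q}-\Omega}+\frac1{\varepsilon_q+\Omega}\right],$$

where the particle-hole pair now carries momentum $\mathbf q$. It is $O\big(\kappa^2(|\omega|+\varepsilon_k)\big)$ and analytic for ${\rm Re}(i\omega)<0$. Terms containing $\Sigma_{\rm pol}$ but not $W$ therefore vanish when the contour is closed to the left. Terms containing both are $O(\kappa^4/\varepsilon_k)$. This gives Eq. (7).

### 3. Relative error

Let $w_0=t\alpha$. A constant $w=w_0$ in Eq. (6) gives $v_k^2(a-b)$, so that

$$\mathcal N-v_k^2(a-b)=\frac{t\beta}\pi\int_0^\infty\frac{(\nu^2-1)\,f\;d\nu}{(\nu^2+1+2w_0)(\nu^2+1+2w)}.$$

For small $k$ we have $f\simeq s/\sqrt{s^2+t}$, and the right-hand side is $O(\kappa)$ at $k\sim\kappa$. For $k\gg\kappa$ it reduces to Eq. (14), in which $J\simeq2z[\ln(2\gamma/z)-1]$ at small $z$. This gives Eq. (8).

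Throughout the range of Eq. (7), $\mathcal N$ is thus at least of order $\kappa^4/k^4+\kappa^2/k$. The identity

$$\frac{\kappa^3}{k^2}=\kappa^{1/3}\left(\frac{\kappa^4}{k^4}\right)^{1/3}\left(\frac{\kappa^2}{k}\right)^{2/3}$$

then bounds the relative error by $O(\kappa^{1/3})$.

## Appendix B: Monotonicity

For $s>0$, write $\sqrt{(1+is)^2-t}=f+ih$ with $f,h>0$. Squaring gives

$$fh=s,\qquad (1-f^2)(1+h^2)=t. \tag{B1}$$

At fixed $t$, both $h$ and $s$ increase with $f$. Hence $f$ increases with $s$, while $f/s=1/h$ decreases with $s$.

Let $Q=1-f^2$. Then $f^2+h^2=(t-Q^2)/Q$ and $\partial_tf=-f/[2(f^2+h^2)]$. Therefore

$$F\equiv\partial_t(tf)=f\varphi,\qquad \varphi=1-\frac{t}{2|(1+is)^2-t|}=1-\frac t2\,\rho(Q), \tag{B2}$$

where $\rho(Q)=Q/(t-Q^2)$. Since $\rho$ increases with $Q$, the function $\varphi$ increases with $s$.

Put $V(\nu)=\partial_tw=\alpha+\beta F(\lambda\nu)$. Differentiation of Eq. (6) under the integral is justified by $|\partial_tf|\le(8s)^{-1/2}$. It gives

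$$\frac{d\mathcal N}{dt}=\frac1\pi\int_0^\infty\frac{(\nu^2-1)\,V(\nu)}{[\nu^2+1+2w(\nu)]^2}\,d\nu .$$

Mapping $(0,1)$ onto $(1,\infty)$ by $\nu\to1/\nu$, we obtain

$$\frac{d\mathcal N}{dt}=\frac1\pi\int_1^\infty(\nu^2-1)\left[\frac{V(\nu)}{D_1^2}-\frac{V(1/\nu)}{D_2^2}\right]d\nu, \tag{B3}$$

with $D_1=\nu^2+1+2w(\nu)$ and $D_2=\nu^2+1+2\nu^2w(1/\nu)$.

Because $f/s$ decreases, $f(\lambda\nu)\le\nu^2f(\lambda/\nu)$ for $\nu>1$. Together with $\alpha\ge0$, this gives $0<D_1\le D_2$.

Now suppose that

$$\varphi(s=\lambda)\ge0,\qquad\text{that is,}\qquad |(1+i\lambda)^2-t|\ge t/2. \tag{B4}$$

Then $F(\lambda\nu)>0$ for $\nu>1$. Moreover $F(\lambda\nu)>F(\lambda/\nu)$. Indeed, either $\varphi(\lambda/\nu)\le0$, or both factors of $F$ are positive and increasing between the two points. It follows that

$$\frac{V(\nu)}{D_1^2}\ge\frac{V(\nu)}{D_2^2}>\frac{V(1/\nu)}{D_2^2},$$

so $d\mathcal N/dt>0$. Since $t=4k_F^2/k^2$, this means $d\mathcal N/dk<0$.

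Condition (B4) holds in two cases.

- If $t\ge2$, the real part of $(1+i\lambda)^2-t$ has modulus $t-1+\lambda^2\ge t/2$.
- If $\lambda\ge\tan(\pi/12)=2-\sqrt3$, the point $(1+i\lambda)^2$ lies on a ray at an angle of at least $\pi/6$ from the positive axis. Its distance from any $t>0$ is then at least $t/2$.

These are the two assertions of Sec. III A. The same proof with $D_1=D_2=\nu^2+1$ applies to the linearized function $S$.

## Appendix C: Closed form and critical mass ratio

### 1. Derivation of Eq. (15)

The constant part of $w$ drops out of the linearized Eq. (6), because $\int_0^\infty(\nu^2-1)(\nu^2+1)^{-2}d\nu=0$. What remains is Eq. (14), with

$$J=2\gamma\int_0^\infty\frac{\nu^2-1}{(\nu^2+1)^2}\,f(\lambda\nu,t)\,d\nu=2\int\frac{s\,df}{s^2+\lambda^2}. \tag{C1}$$

Inserting instead the first form of Eq. (4) and integrating over $\nu$ gives

$$n_B(k)\simeq n_B\Gamma_1^2\int_{\rm ph}\frac1{(\Omega+\varepsilon_k)^2}.$$

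This is the two-dimensional, free-boson counterpart of Eq. (35) of Ref. [5].

Let $\xi=\mathbf p\cdot\hat{\mathbf k}/k_F$, so that $\Omega+\varepsilon_k=v_Fk\,[\xi+(1+\lambda)z]$. For $z<1$, integration over the transverse momentum yields

$$J=\int_{-z}^1\frac{\sqrt{1-\xi^2}}{(\xi+c_+)^2}\,d\xi-\int_z^1\frac{\sqrt{1-\xi^2}}{(\xi+c_-)^2}\,d\xi,\qquad c_\pm=(\lambda\pm1)z.$$

An integration by parts gives

$$\int_{\xi_0}^1\frac{\sqrt{1-\xi^2}}{(\xi+c)^2}\,d\xi=\frac{\sqrt{1-\xi_0^2}}{\xi_0+c}\left[1+c\,\psi\!\left(\frac{1+c\,\xi_0}{\xi_0+c}\right)\right]-\arccos\xi_0 .$$

In both integrals $\xi_0+c=\lambda z$, and the first line of Eq. (15) follows. For $z\ge1$ only the first integral is present. It runs over $[-1,1]$ and gives the second line.

To check the depletion, use Eq. (B1) at fixed $f$ in Eq. (C1):

$$\int_0^\infty J\,\frac{dz}z=\int_0^1df\int_0^\infty\frac{2fh^2\,dh}{(1+h^2)(f^2h^2+\lambda^2)}=\pi\int_0^1\frac{df}{f+\lambda}=\pi\ln(1+\gamma).$$

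Since $d^2k/(2\pi)^2=8n_F\,z\,dz$, this gives the fraction quoted in Sec. IV A.

### 2. Existence of a sharp threshold

For $t\le1$, Eq. (15) shows directly that $S$ decreases with $z$. For $t\ge2$, Appendix B applies. It remains to consider $1<t<2$. From $S=tJ$, Eq. (C1), and an integration by parts,

$$Y(t,\lambda)\equiv\frac{dS}{dt}=2\int_0^\infty\frac{s\,\partial_sF}{s^2+\lambda^2}\,ds. \tag{C2}$$

We first show that $\partial_sF$ changes sign exactly once. By Eq. (B2),

$$\frac{dF}{df}=1-\frac t2\Lambda(Q),\qquad \Lambda=\rho-2(1-Q)\rho',$$

where

$$\rho'=\frac{t+Q^2}{(t-Q^2)^2},\qquad \rho''=\frac{2Q(3t+Q^2)}{(t-Q^2)^3}.$$

Wherever $\Lambda\ge0$, we have $2(1-Q)\le\rho/\rho'$. Hence

$$\Lambda'=3\rho'-2(1-Q)\rho''\ge\frac{3\rho'^2-\rho\rho''}{\rho'}=\frac{3t^2+Q^4}{(t-Q^2)^4\,\rho'}>0 .$$

Also $\Lambda(0)=-2/t$ and $\Lambda(1)=1/(t-1)>2/t$. So $\Lambda$ crosses $2/t$ exactly once. Since $Q$ decreases from 1 to 0 as $s$ increases, there is an $s_0(t)$ such that $\partial_sF<0$ for $s<s_0$ and $\partial_sF>0$ for $s>s_0$.

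We now apply the standard variation-diminishing argument [16]:

$$\frac{\partial}{\partial\lambda^2}\Big[(s_0^2+\lambda^2)\,Y\Big]=2\int_0^\infty\frac{s\,(s^2-s_0^2)\,\partial_sF}{(s^2+\lambda^2)^2}\,ds>0 .$$

Thus, if $Y\le0$ at some $t$ for one mass ratio, then $Y<0$ at the same $t$ for every larger mass ratio.

Define $\gamma_c$ as the infimum of the mass ratios for which $Y\le0$ somewhere in $1<t<2$. For $\gamma<\gamma_c$, $S$ is strictly decreasing in $z$. For $\gamma>\gamma_c$, it increases at some $z\in(1/\sqrt2,1)$. It is continuous and decreases for $z\ge1$, so it has a local maximum in $(1/\sqrt2,1]$.

Appendix B gives $\gamma_c\ge2+\sqrt3$. The value $H=-0.148$ found in Sec. IV B, with continuity in $\gamma$, gives $\gamma_c<30$.
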